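\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\CS}{\mathcal S}
\newcommand{\CO}{\mathcal O}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CK}{\mathcal K}
\newcommand{\CI}{\mathcal I}

\title{\bf Singular solutions without a limit profile for semilinear\\ elliptic equations with Leray-Hardy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider (E) $-\Delta u+\frac{\mu}{|x|^2}u+|u|^{p-1}u=0$ in a cone of $\R^N$, with $u=0$ on the lateral boundary and $\mu\ge-\frac{(N-2)^2}{4}$. For $N\ge5$ we show that $r^{2/(p-1)}u(r\,\cdot)$ need not converge as $r\to0$, even if the section of the cone is $C^\infty$. When $\mu=0$ this can happen exactly for $1<p<\frac{N+1}{N-1}$. The same construction gives a bounded non-convergent solution of a spatially homogeneous heat equation $u_t=\Delta u+f(u)$ in a smooth bounded convex domain.
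\end{abstract}

\tableofcontents

\section{Introduction}

Let $S$ be a smooth domain of $S^{N-1}$, $N\ge3$, and let $\mathcal C_S=\{r\sigma:r>0,\ \sigma\in S\}$. The choice $S=S^{N-1}$ is allowed and corresponds to an interior singularity. For $\mu\ge\mu_0:=-\frac{(N-2)^2}4$ and $p>1$ put
$$\mathcal L_\mu=-\Delta+\frac{\mu}{|x|^2},\qquad g_p(s)=|s|^{p-1}s .$$
Our subject is the behaviour at the vertex of the classical solutions of
\begin{equation}\label{eq}
\left\{\begin{array}{rl}
\mathcal L_\mu u+g_p(u)=0&\text{in }\mathcal C_S\cap B_1,\\[1mm]
u=0&\text{on }(\partial\mathcal C_S\setminus\{0\})\cap B_1 .
\end{array}\right.
\end{equation}

Let $\tau_-(\mu)$ be the smaller root of $\tau(\tau+N-2)=\mu$, and let $p^*_\mu=1-2/\tau_-(\mu)$. Chen and V\'eron \cite{CV} developed a theory of weak solutions with measure data for $\mathcal L_\mu u+g_p(u)$, in which a Dirac mass at $0$ is admissible precisely when $p<p_\mu^*$. In this range there are also stronger singularities, which no finite measure produces. They saturate the Keller-Osserman estimate
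\begin{equation}\label{KO}
|u(x)|\le c|x|^{-\gamma}\quad\text{for }|x|\le\tfrac12,\qquad\gamma=\frac2{p-1}.
\end{equation}
The model examples are $r^{-\gamma}\omega(\sigma)$, where
\begin{equation}\label{prof}
-\Delta_{S^{N-1}}\omega-\ell\omega+g_p(\omega)=0\ \text{ in }S,\qquad\omega=0\ \text{ on }\partial S,\qquad \ell=\gamma(\gamma+2-N)-\mu .
\end{equation}
The basic question in the classification of singularities is whether every solution is asymptotic to one of these.

\begin{definition}
The limit set of a solution $u$ of \eqref{eq} is the set of cluster points in $C^1(\overline S)$ of $r^\gamma u(r\,\cdot)$ as $r\to0$. We say that $u$ has a limit profile if this set is a single point.
\end{definition}

Positive solutions have a limit profile, because \eqref{prof} has at most one positive solution; see \cite{V,GuV} for interior points and \cite{GmV,MV} for boundary points and cones. For signed solutions, $\mu=0$ and $S=S^{N-1}$, the answer is positive when $p\ge\frac{N+1}{N-1}$ by V\'eron \cite{V}. In the plane it is positive for all $p$ by Chen, Matano and V\'eron \cite{CMV}. In higher dimensions the general tool is Simon's theorem \cite{S}. It requires an analytic nonlinearity, and $g_p$ is analytic across $0$ only if $p$ is an odd integer.

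We prove that this obstacle is real.\medskip

\noindent{\bf Theorem A.} {\it Let $N\ge5$ and $\mu\ge\mu_0$. Assume that $p>1$ is not an integer and that $\ell>N-1$. Then there exist a $C^\infty$ domain $S\subset S^{N-1}$ and a solution of \eqref{eq} whose limit set is a circle of sign-changing solutions of \eqref{prof}. The domain $S$ can be taken arbitrarily $C^\infty$-close to a suitable spherical cap. If $\ell>2N$, the cone can be taken convex.}\medskip

The condition on $\ell$ is optimal, by part (i) of the next result. That part follows from the classical argument of \cite{V,GmV}. Part (ii) shows that for interior singularities the limit profile survives below V\'eron's exponent; for $\mu=0$ it covers $p\ge\frac{N+2}N$.\medskip

\noindent{\bf Theorem B.} {\it Let $N\ge3$, $\mu\ge\mu_0$ and $p>1$. Every solution of \eqref{eq} has a limit profile in each of the following cases:

(i) $\ell\le N-1$ and $S$ is arbitrary;

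(ii) $\ell\le2N$ and $S=S^{N-1}$.}\medskip

For $1<p<p_\mu^*$, the inequality $\ell>N-1$ means $p<p^*_{\mu+N-1}$. This exponent is less than $2$ when $N\ge5$, so the restriction to non-integer $p$ is void and we obtain:\medskip

\noindent{\bf Corollary C.} {\it Let $N\ge5$, $\mu\ge\mu_0$ and $1<p<p^*_\mu$. Every solution of \eqref{eq} has a limit profile, for every smooth $S$, if and only if $p\ge p^*_{\mu+N-1}$. For $\mu=0$ this equivalence holds for all $p>1$, and the threshold is $\frac{N+1}{N-1}$.}\medskip

The same question arises for bounded solutions of $u_t=\Delta u+f(x,u)$ in a bounded domain as $t\to\infty$. They converge in dimension one \cite{M}, and when $f$ is analytic in $u$ \cite{S}. Pol\'a\v cik and Rybakowski \cite{PR} and Pol\'a\v cik and Simondon \cite{PS} found non-convergent solutions, and White \cite{W} found non-unique tangent maps for harmonic maps. In these examples the nonlinearity $f(x,u)$, or the target manifold, is built for the purpose. As far as we know, no example with $f=f(u)$ in a bounded domain has been given.\medskip

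\noindent{\bf Theorem D.} {\it Let $n\ge4$, let $\ell>0$, and let $p>1$ be non-integer. There is a uniformly convex $C^\infty$ domain $\Omega\subset\R^n$, arbitrarily $C^\infty$-close to a suitable ball, such that
$$u_t=\Delta u+\ell u-|u|^{p-1}u\ \text{ in }\Omega\times(0,\infty),\qquad u=0\ \text{ on }\partial\Omega\times(0,\infty)$$
has a bounded solution whose limit set as $t\to\infty$ is a circle of equilibria.}\medskip

Theorem A does not address cones in dimensions $3$ and $4$, or interior singularities.

Since the equation is fixed, the example has to come from the domain. In a ball there is a sphere of two-lobed equilibria, which we call dipoles. When the boundary is displaced by $h$, the axis $e$ of a dipole drifts along the gradient of a reduced energy $f_h(e)$. The proof rests on two observations.

First, the singularity of $g_p$ at $0$ shows up in the normal derivative of the dipole where its nodal set meets the boundary. As a result, the differential of $h\mapsto f_h$ is an elliptic Radon transform, and it loses only finitely many derivatives.

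Second, if the domain is invariant under the Hopf action, each small loop of the axis in the quotient turns the solution slightly along the Hopf circle. It is therefore enough to prescribe $f_h$ near one point of the quotient, one scale at a time.

Several ingredients are borrowed. Spiral valleys underlie the examples in \cite{PdM,PR}. Guillemin \cite{G} used the Radon transform to control a family of critical points. We straighten nodal sets by a partial hodograph transform \cite{KN}, and obtain regularity by introducing parameters, as in \cite{A}. The rotation of the solution is a geometric phase, as for a falling cat \cite{Mo}.

Theorem B is proved in Section 2. Section 3 studies the reduced energy, and Section 4 constructs the domain. Theorems A and D are proved in Section 5.

\section{The convergent case}

If $u$ solves \eqref{eq}, then $v(t,\sigma)=e^{\gamma t}u(e^t\sigma)$ is bounded for $t\le-1$ by \eqref{KO}. It satisfies
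\begin{equation}\label{ev}
\iota v_{tt}-Av_t=E'(v):=-\Delta v-\ell v+g_p(v)
\end{equation}
with Dirichlet conditions, where $\iota=1$ and $A=2\gamma+2-N$. Note that
\begin{equation}\label{lA}
\ell=\frac{A^2}4+\mu_0-\mu\le\frac{A^2}4 .
\end{equation}
The heat equation of Theorem D is \eqref{ev} with $\iota=0$ and $A=1$. With $E(v)=\int\big(\frac12|\nabla v|^2-\frac\ell2v^2+\frac1{p+1}|v|^{p+1}\big)$ we have
\begin{equation}\label{Lyap}
\frac d{dt}\Big(E(v)-\frac\iota2\|v_t\|_{L^2}^2\Big)=-A\|v_t\|_{L^2}^2 .
\end{equation}

We use the following standard facts. For a bounded solution on a half-cylinder, $v$ and $v_t$ satisfy uniform Schauder estimates away from the base. If $A\ne0$, then \eqref{Lyap} shows that $v_t\to0$ at infinity and that the limit set is a nonempty compact connected set of equilibria.

If $K$ is a Killing field tangent to the boundary, then $\langle E'(v),Kv\rangle=0$. Hence
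\begin{equation}\label{mom}
J=\langle v_t,Kv\rangle\quad\text{satisfies}\quad\iota J'=AJ .
\end{equation}

Finally, in a Lipschitz domain whose first eigenvalue is less than $\ell$ there is exactly one positive equilibrium \cite{BO}. It dominates every bounded nonnegative subsolution of the Dirichlet problem. The letter $c$ denotes a positive constant which may change from line to line.

\begin{lemma}\label{liou}
Let $A\neq0$, let $\omega$ be an equilibrium, and put $L=-\Delta-\ell+p|\omega|^{p-1}$. There is $\beta\in(0,|A|)$ such that every solution of $\iota\psi_{tt}-A\psi_t=L\psi$ on $\R$ with $\|\psi(t)\|_\infty\le e^{\beta|t|}$ is constant in $t$ and belongs to $\ker L$.
\end{lemma}

\begin{proof}
Expand $\psi$ in eigenfunctions of $L$. As $\Lambda$ runs over the spectrum, the nonzero roots of $\iota\kappa^2-A\kappa=\Lambda$ have real parts bounded away from $0$. The root $0$ occurs only for $\Lambda=0$, and it is simple.
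\end{proof}

\begin{proof}[Proof of Theorem B]
If $\ell\le0$, every bounded solution of \eqref{ev} on the whole cylinder vanishes by the maximum principle. Applying this to limits of translates gives $v\to0$. From now on $\ell>0$, so $A\ne0$ by \eqref{lA}.

(i) A nonzero equilibrium $\omega$ is an eigenfunction of $-\Delta+|\omega|^{p-1}$ with eigenvalue $\ell$. The second eigenvalue of this operator exceeds $N-1$, so $\omega$ has one sign. Thus there are at most three equilibria, and the connected limit set is a point.

(ii) Let $N-1<\ell\le2N$. Two equilibria with the same projection on the spherical harmonics of degree at most $1$ coincide. This follows by testing the difference of the equations with the difference of the solutions, since the next eigenvalue is $2N$ and $g_p$ is increasing. Hence every equilibrium is invariant under the stabilizer of its projection, and so it is axially symmetric.

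Let $\omega\ne0$ be an equilibrium. The third axially symmetric eigenvalue of $-\Delta+|\omega|^{p-1}$ exceeds $2N$. By Sturm's theorem, either $\omega$ has one sign, and then $\omega=\pm\ell^{1/(p-1)}$, or its nodal domains are two complementary caps. In the second case the positive equilibria of the two caps have the same boundary slope. If one cap were smaller, we could place it inside the other, tangent to it, and contradict Hopf's lemma. So both caps are hemispheres, and the sign-changing equilibria form one orbit of $O(N)$, of dimension $N-1$.

For $\omega$ on this orbit, $L^0=-\Delta-\ell+|\omega|^{p-1}$ has at most $N+1$ nonpositive eigenvalues, and one of them is $0$. Since $L>L^0$, the operator $L$ has at most $N$ nonpositive eigenvalues. Its kernel contains the sign-changing functions $K\omega$, so its first eigenvalue is negative. Therefore $\ker L=\{K\omega:K\in\mathfrak{so}(N)\}$.

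It remains to treat a limit set contained in this orbit. Put $\mathsf n(t)=\|v_t(t)\|_\infty$. We claim that $\mathsf n(t)=O(e^{-\beta|t|})$ as $t\to-\infty$, which gives convergence.

Otherwise $\mathsf n(s_j)e^{\beta|s_j|}\to\infty$ for some $s_j\to-\infty$. Let $t_j$ maximize $\mathsf n(t)e^{-\beta|t-s_j|}$ on $t\le-2$. Then $\mathsf n(t_j)e^{\beta|t_j|}\to\infty$, so $t_j\to-\infty$. Moreover $\mathsf n(t_j+t)\le e^{\beta|t|}\mathsf n(t_j)$ whenever $t_j+t\le-2$.

Along a subsequence $v(t_j+\cdot)\to\omega$. By Lemma \ref{liou}, $v_t(t_j)/\mathsf n(t_j)$ then tends to a nonzero element of $\ker L$. But $J$ is bounded, so $J=O(e^{-|At|})$ by \eqref{mom}, and this element is orthogonal to every $K\omega$. This is a contradiction.
\end{proof}

\section{The reduced energy}

From now on $n\ge4$ and $p>1$ is not an integer. Fix $0<\alpha<\min\{1,p-1\}$ such that $(2p,2p+\alpha]$ contains no integer.

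Let $B$ be a geodesic ball of $S^n$ or of $\R^n$. We identify it with the unit ball of $\R^n$, the ambient space carrying a smooth $O(n)$-invariant conformal metric $\mathsf g_0$. Put $d=1-|x|^2$. Solutions on $B$ are always understood to be odd, $v(-x)=-v(x)$, and to vanish on $\partial B$.

Let $\Lambda_1<\Lambda_2$ be the first two distinct Dirichlet eigenvalues on odd functions. By separation of variables, the eigenfunctions for $\Lambda_1$ are $y_1(|x|)\,x\cdot\eta$ with $\eta\in\R^n$, where $y_1\ge cd$. We assume that
\begin{equation}\label{gap}
\Lambda_1<\ell<\Lambda_2 .
\end{equation}

\subsection{Dipoles}

For $e\in S^{n-1}$, let $\omega_e$ be the positive equilibrium of the half-ball $\{x\cdot e>0\}$, extended to $B$ by odd reflection. Then $\omega_e\in C^{3,\alpha}(\overline B)$ and $E(\omega_e)<0$. Small multiples of $y_1\,x\cdot e$ are subsolutions in the half-ball, so
\begin{equation}\label{corner}
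\omega_e\ge c\,d\,x\cdot e\quad\text{where }x\cdot e\ge0 .
\end{equation}
Write $\CO=\{\omega_e\}$, and let $D$ denote differentiation with respect to $e$. By symmetry there is $c_0>0$ with
\begin{equation}\label{c0}
\langle D\omega_e\eta,D\omega_e\eta'\rangle_{L^2}=c_0\,\eta\cdot\eta'\qquad\text{for }\eta,\eta'\perp e .
\end{equation}

\begin{lemma}\label{dip}
The odd equilibria in $B$ are $0$ and the $\omega_e$. On odd functions, $L_e=-\Delta-\ell+p|\omega_e|^{p-1}$ has kernel $\{D\omega_e\eta:\eta\perp e\}$.
\end{lemma}

\begin{proof}
As in Section 2, \eqref{gap} shows that an odd equilibrium is determined by its projection on the eigenspace of $\Lambda_1$. So a nonzero equilibrium $\omega$ is invariant under the stabilizer of some $e$ in $O(n)$. Being odd, it is antisymmetric across $e^\perp$. In this symmetry class the second eigenvalue of $-\Delta+|\omega|^{p-1}$ exceeds $\ell$. Hence $\omega$ has one sign in the half-ball, and $\omega=\omega_{\pm e}$.

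On odd functions, $-\Delta-\ell+|\omega_e|^{p-1}$ has at most $n$ nonpositive eigenvalues, and one of them is $0$. Hence $L_e$ has at most $n-1$ nonpositive eigenvalues. The functions $D\omega_e\eta$ account for all of them.
\end{proof}

We write $|h|_k$ for the $C^k$ norm on $S^{n-1}$. For a small even function $h$, let
$$S_h=\{r\theta:\theta\in S^{n-1},\ 0\le r<1+h(\theta)\}.$$
We pull $S_h$ back to $B$ by $x\mapsto(1+\chi_1(|x|)h(x/|x|))x$, where $\chi_1$ is a cut-off equal to $1$ near $1$ and to $0$ on $[0,\frac12]$. This gives a metric on $B$, with Laplacian $\Delta_h$, scalar product $\langle\cdot,\cdot\rangle_h$ and energy $E_h$.

Fix a smooth radial function $\varrho\ge0$, $\varrho\not\equiv0$, supported in $\{|x|<\frac12\}$, and put
$$\xi(v)=\int_Bv\,\varrho\,x\,dV_{\mathsf g_0}\in\R^n .$$
We call $\xi(v)/|\xi(v)|$ the \emph{axis} of $v$. We have $\xi(\omega_e)=c_1e$ with $c_1>0$. Consider the system
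\begin{equation}\label{LS}
E_h'(v)=\varrho\,q\cdot x,\qquad q\perp e,\qquad\xi(v)\in\R e,
\end{equation}
in the unknowns $(v,q)$.

Its linearization at $h=0$, $(v,q)=(\omega_e,0)$ is Fredholm of index zero. It is also injective. Indeed, if $L_ez=\varrho\,q\cdot x$, pairing with $D\omega_eq$ gives $c_1|q|^2=0$. Then $z=D\omega_e\eta$, and $\xi(z)=c_1\eta\in\R e$ forces $\eta=0$.

The map $v\mapsto g_p(v)$ is $C^1$ from $C^{2,\alpha}$ to $C^\alpha$. So for small $|h|_3$ the system has a solution $\omega_{h,e}$ near $\omega_e$, and $(h,e)\mapsto\omega_{h,e}$ is $C^1$ from $C^3\times S^{n-1}$ to $C^{2,\alpha}$.

Let $v\in C^2(\overline B)$ be uniformly close to $\omega_e$ and have axis $e$. Then $z=v-\omega_{h,e}$ satisfies
\begin{equation}\label{diff}
(-\Delta_h-\ell+W)z=E_h'(v)-E_h'(\omega_{h,e}),\qquad\xi(z)\in\R e,
\end{equation}
with $W$ uniformly close to $p|\omega_e|^{p-1}$. The linearized system is also invertible from $W^{2,s}$ to $L^s$ for $s>n$, and this persists under such perturbations. Hence $\omega_{h,e}$ is the only solution of \eqref{LS} uniformly close to $\omega_e$, and
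\begin{equation}\label{stab}
\|v-\omega_{h,e}\|_{C^1}\le c\,\|E_h'(v)\|_\infty .
\end{equation}

The \emph{reduced energy} is the even function
$$f_h(e)=E_h(\omega_{h,e}).$$
It satisfies $f_{h\circ R}=f_h\circ R$ for $R\in O(n)$. In particular $f_0$ is constant.

Let $U_h(e,\theta)$ be the value of $\omega_{h,e}/d$ at $\theta\in\partial B$. The constraint in \eqref{LS} does not depend on $h$ and is supported where nothing is deformed. Hadamard's formula therefore gives the differential of $h\mapsto f_h$:
\begin{equation}\label{Had}
T_hh'(e)=\int_{S^{n-1}}\CK_h(e,\theta)h'(\theta)\,d\theta,\qquad\CK_h(e,\theta)=-j_h(\theta)\,U_h(e,\theta)^2 .
\end{equation}
Here $j_h>0$ is a smooth function of $(\theta,h,\nabla h)$. Consequently
\begin{equation}\label{Lip}
|(T_{h_1}-T_{h_2})h'|_0\le c\,|h_1-h_2|_3\,|h'|_0 .
\end{equation}

\subsection{Regularity}

\begin{lemma}\label{reg}
There is $\delta_0>0$ such that the following holds for even $h\in C^\infty$ with $|h|_6<\delta_0$.

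(i) The function $f_h$ is smooth. If $\lambda\ge1$ and $|h|_{k+3}\le C_k\lambda^{k-1}$ for all $k\ge1$, then $|f_h|_k\le C'_k\lambda^{k-1}$, where $C_k'$ depends only on $C_1,\dots,C_k$.

(ii) The set $\Sigma_h=\{U_h=0\}$ is a smooth hypersurface of $S^{n-1}\times S^{n-1}$. It tends to $\Sigma_0=\{e\cdot\theta=0\}$ in $C^2$ as $|h|_6\to0$. The function $U_h$ is smooth off $\Sigma_h$. In local coordinates $(\mathsf y,\sigma)$ with $\Sigma_h=\{\sigma=0\}$, all the derivatives $\partial_{\mathsf y}^i(\sigma\partial_\sigma)^jU_h$ are bounded.
\end{lemma}

\begin{proof}
\emph{Step 1: straightening the nodal set.} If $e=Re_1$, then $\omega_{h,e}\circ R=\omega_{h\circ R,e_1}$. So we take $e=e_1$ and treat $R$ as a parameter in the coefficients.

Put $H=\{x_1=0\}$ and $V_0=\omega_{e_1}/d\in C^{2,\alpha}(\overline B)$. By \eqref{corner}, $\partial_1V_0>0$ on $H\cap\overline B$. Take an even cut-off $0\le\zeta(x_1)\le1$, equal to $1$ near $0$, and set
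$$Z=\zeta\,(\partial_1-x_1\,x\cdot\nabla).$$
This field is tangent to $\partial B$. If $\zeta$ has small support, then $ZV_0+1-\zeta>0$ on $\overline B$. Let $Z_s$ be the flow of $Z$. Fix a smooth function $V_*$ which has the symmetries of $V_0$ and is sufficiently $C^1$-close to it. Then $V_*/x_1$ is smooth and positive.

The relation
\begin{equation}\label{hod}
V\circ\Phi_w=V_*-(1-\zeta)w,\qquad\Phi_w(x)=Z_{w(x)}(x),
\end{equation}
associates with each odd $V$ which is $C^1$-close to $V_0$ a unique odd, $C^1$-small function $w$. Conversely $w$ determines $V$, since $\Phi_w$ is a diffeomorphism of $\overline B$. Let $w_0\in C^{2,\alpha}(\overline B)$ correspond to $V_0$.

We write $v=dV$ and work with odd functions in the Banach algebra
$$X=\{z/d:z\in C^{2,\alpha}(\overline B),\ z|_{\partial B}=0\}=\{w\in C^{1,\alpha}(\overline B):d\,\nabla^2w\in C^\alpha(\overline B)\}.$$
The quotient $d\circ Z_s/d$ is smooth and positive, and $1-\zeta$ vanishes near $H$. Hence $v\circ\Phi_w=d\,x_1\,\Xi(x,w)$ with $\Xi$ smooth and positive. The equation in \eqref{LS}, composed with $\Phi_w$, becomes
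\begin{equation}\label{chart}
\sum_{i,j}\mathsf a^{ij}(x,w,\nabla w,R)\,d\,\partial_{ij}w+\mathsf a(x,w,\nabla w,q,R)+g_p(d\,x_1)\,\Xi(x,w)^p=0,
\end{equation}
with smooth $\mathsf a^{ij}$ and $\mathsf a$.

The only non-smooth factor, $g_p(d\,x_1)$, is now independent of the unknown. So the left side of \eqref{chart} is a smooth map of $(w,q,R)$, for $w\in X$, with values in $C^\alpha$. The coefficients of $\Delta_h$ involve two derivatives of $h$. Therefore the derivatives of order $k$ of this map are bounded by $c_k(1+|h|_{k+3})$. After the change of variables $\Phi_w$, the same holds for $\xi(v)$ and for the energy.

At $h=0$, $w=w_0$, $q=0$, the linearized system is that of \eqref{LS}, composed with $\Phi_{w_0}$ and applied to $d\dot V$, where
$$\dot V\circ\Phi_{w_0}=-\big((ZV_0)\circ\Phi_{w_0}+1-\zeta\big)\dot w .$$
We have $ZV_0\in X$, because $\omega_{e_1}\in C^{3,\alpha}$ and $Z$ is tangent to $\partial B$. So $\dot w\mapsto\dot V$ is an automorphism of $X$, and the linearized system is invertible.

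For small $|h|_6$ the implicit function theorem gives a solution $w$, smooth in $R$, at which the linearization has a uniformly bounded inverse. By uniqueness in \eqref{LS}, it represents $\omega_{h\circ R,e_1}$.

\emph{Step 2: proof of (i).} Differentiate the system $k$ times in $R$. By induction on $k$, every term which does not contain $\partial_R^k(w,q)$ is bounded by a multiple of
$$\lambda^{j-1}\lambda^{k_1-1}\cdots\lambda^{k_j-1}=\lambda^{k-1},\qquad k_1+\dots+k_j=k .$$
Thus $\partial_R^k(w,q)=O(\lambda^{k-1})$. The same computation bounds the derivatives of the energy.

\emph{Step 3: proof of (ii).} Let $Y_1,\dots,Y_k$ be smooth vector fields which are tangent to $\partial B$ and to $H$ and invariant under $x\mapsto-x$. Let $\Gamma_{\mathbf s}$, $\mathbf s\in\R^k$, be the composition of their flows.

The quotients $d\circ\Gamma_{\mathbf s}/d$ and $x_1\circ\Gamma_{\mathbf s}/x_1$ are smooth and positive. So $w\circ\Gamma_{\mathbf s}$ solves a system of the same form, depending smoothly on $\mathbf s$. The implicit function theorem, together with uniqueness in \eqref{LS}, shows that $(R,\mathbf s)\mapsto w\circ\Gamma_{\mathbf s}$ is smooth into $X$. Hence
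\begin{equation}\label{con}
\partial_R^jY_1\cdots Y_kw\in X\subset C^{1,\alpha}(\overline B)\qquad\text{for all }j,k .
\end{equation}
For $j+k\le3$ the bounds are uniform in $|h|_6<\delta_0$.

Near $H\cap\partial B$, write the points of $\partial B$ as $Z_s(\theta')$ with $\theta'\in H\cap\partial B$. Then \eqref{hod} reads
$$V\big(\theta',s+w(\theta',s)\big)=V_*(\theta',s).$$
The zero set of $V$ is the graph of $w(\theta',0)$. By \eqref{con} this function is smooth in $(R,\theta')$ and uniformly bounded in $C^3$. It tends to $0$ uniformly as $|h|_6\to0$, hence also in $C^2$. Smoothness of $U_h$ off $\Sigma_h$ follows from \eqref{con} as well.

Finally put $\sigma=s+w(\theta',s)-w(\theta',0)$, so that
$$\ln|\sigma|=\ln|s|+\ln\Big(1+\int_0^1w_s(\theta',\varsigma s)\,d\varsigma\Big).$$
By \eqref{con}, the last term has bounded derivatives of all orders in $(R,\theta',\ln|s|)$. Also $\partial\ln|\sigma|/\partial\ln|s|\ge c$. Hence $V=V_*(\theta',s)$ has bounded derivatives of all orders in $(R,\theta',\ln|\sigma|)$. This is the last assertion, which does not depend on the choice of coordinates.
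\end{proof}

By (i), the functions $f_h$ are uniformly bounded in $C^3$. Interpolation then shows that $h\mapsto f_h$ is continuous from $C^6$ to $C^2$.

\subsection{The linearized problem}

The next lemma is the only place where we need $p$ to be non-integer.

\begin{lemma}\label{sing}
Let $h$ be as in Lemma \ref{reg}. Near $\Sigma_h$ we have
$$\CK_h=\CK^\infty+k_*(\mathsf y)|\sigma|^{2p+2}+\CK',$$
where $\CK^\infty$ and $k_*$ are smooth, $k_*$ never vanishes, and $\partial_{\mathsf y}^i(\sigma\partial_\sigma)^j\CK'=O(|\sigma|^{2p+2+\alpha/2})$ for all $i,j$.
\end{lemma}

\begin{proof}
\emph{Step 1: a model solution.} Since $2p+2$ is not an even integer, the problem
$$\mathsf b''+(2p+2)^2\mathsf b=(\sin\vartheta\cos\vartheta)^p,\qquad\mathsf b(0)=\mathsf b(\pi/2)=0,$$
has a unique solution, and it is symmetric about $\pi/4$. Multiply by $\cos\big((2p+2)(\vartheta-\frac\pi4)\big)$ and integrate. Cauchy's beta integral gives
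$$-2\mathsf b'(0)\cos\frac{(p+1)\pi}2=2^{-p}\int_0^{\pi/2}\cos^ps\,\cos\big((p+1)s\big)\,ds=\frac{\sqrt\pi\,\Gamma(p+1)}{2^{2p+1}\,\Gamma(p+\frac32)} .$$
Hence $\mathsf b'(0)\ne0$.

In the quadrant $(y_1,y_n)=(r\cos\vartheta,r\sin\vartheta)$ put $\mathsf H=r^{2p+2}\mathsf b(\vartheta)$, and extend it oddly in $y_1$. Then $\mathsf H$ is $C^2$ in $\{y_n\ge0\}$, and
$$\Delta\mathsf H=g_p(y_1y_n),\qquad\mathsf H|_{y_n=0}=0,\qquad\partial_n\mathsf H|_{y_n=0}=\mathsf b'(0)\,|y_1|^{2p}y_1 .$$

\emph{Step 2: a pointwise expansion.} Let $(e,\theta)\in\Sigma_h$. Choose smooth coordinates $y$ centred at $\theta$ in which $B=\{y_n>0\}$ and the metric is Euclidean at $0$.

The quotient $\omega_{h,e}/d$ is $C^{1,\alpha}$, vanishes at $0$, and has a nonzero tangential gradient there. The equation shows that the quadratic part of $\omega_{h,e}$ is harmonic. After a rotation of the tangential variables we therefore have
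$$\omega_{h,e}=\kappa y_1y_n+O(|y|^{2+\alpha}),\qquad\kappa\ge c .$$
So $z=\omega_{h,e}-\kappa^p\mathsf H$ vanishes on $\{y_n=0\}$ and satisfies
$$\mathsf F:=(\Delta_h+\ell)z=O(|y|^{2p+\alpha}).$$

After a cut-off, the normal derivative of $z$ at a boundary point $y'$ equals $\int\mathcal P(y,y')\mathsf F(y)\,dy$. Here $\mathcal P$ is, up to sign, the Poisson kernel of $\Delta_h+\ell$ in a small smooth subdomain, and $|\partial_{y'}^k\mathcal P|\le c_k|y-y'|^{1-n-k}$.

Subtract from $\mathcal P$ its Taylor polynomial at $y'=0$ of degree $\lfloor2p+1\rfloor$, and split the integral at $|y|=2|y'|$. Since $2p+\alpha<\lfloor2p+1\rfloor<2p+1+\alpha$, the normal derivative of $z$ is a polynomial plus $O(|y'|^{2p+1+\alpha})$.

Use the coordinates from Step 3 of Lemma \ref{reg}, whose $\sigma$-lines have $e$ fixed. Along these lines, $U_h$ is the sum of a polynomial with a simple zero at $0$, a nonzero multiple of $|\sigma|^{2p}\sigma$, and $O(|\sigma|^{2p+1+\alpha})$. By \eqref{Had},
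\begin{equation}\label{exp}
\CK_h=\sum_{j\le2p+2}k_j(\mathsf y)\sigma^j+k_*(\mathsf y)|\sigma|^{2p+2}+O(|\sigma|^{2p+2+\alpha})
\end{equation}
uniformly in $\mathsf y$, with bounded coefficients and $|k_*|\ge c$.

\emph{Step 3: differentiating the expansion.} Let $\mathcal D$ be the product of the operators $\sigma\partial_\sigma-j$ over the distinct exponents $j$ of the explicit terms in \eqref{exp}. It annihilates these terms.

By Lemma \ref{reg}(ii), the remainder in \eqref{exp} has bounded derivatives of all orders in $\ln|\sigma|$. Interpolation gives $\mathcal D\CK_h=O(|\sigma|^{2p+2+3\alpha/4})$. A second interpolation, in $(\mathsf y,\ln|\sigma|)$, gives
$$\partial_{\mathsf y}^i(\sigma\partial_\sigma)^j\mathcal D\CK_h=O(|\sigma|^{2p+2+\alpha/2}).$$
Now integrate this Euler equation from $\sigma=\pm\sigma_0$, where $\CK_h$ is smooth. On each side we obtain an expansion with smooth coefficients and a remainder of the required kind. By uniqueness of expansions it agrees with \eqref{exp}.
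\end{proof}

We recall the following result \cite[Section 25.3]{H}. Suppose that a Fourier integral operator of order $-s_0$ on a closed manifold is associated with the graph of a homogeneous canonical diffeomorphism of the punctured cotangent bundle. Then it maps $H^s$ to $H^{s+s_0}$ for all $s$. If it is elliptic, it has a two-sided parametrix of order $s_0$. In that case it is Fredholm, and its kernel and cokernel consist of smooth functions.

\begin{proposition}\label{fio}
If $\delta_0$ is small enough, then for even $h\in C^\infty$ with $|h|_6<\delta_0$ the operator $T_h$, acting on even functions, is an elliptic operator of this kind, with $s_0=2p+3+\frac{n-2}2$.
\end{proposition}

\begin{proof}
The kernel $\CK_h$ is even in each variable, so it descends to $\R P^{n-1}\times\R P^{n-1}$. By Lemma \ref{sing} it is conormal to $\Sigma_h$. Since $2p+2$ is not an even integer, the Fourier transform of $|\sigma|^{2p+2}$ is, away from $0$, a nonzero multiple of $|\varsigma|^{-2p-3}$. So the principal symbol is elliptic.

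By projective duality, the unit conormal bundle of $\Sigma_0$ projects diffeomorphically onto the cosphere bundle of each factor. These manifolds are compact, so the same holds for hypersurfaces which are $C^2$-close to $\Sigma_0$. By Lemma \ref{reg}(ii), the canonical relation of $T_h$ is therefore a graph. The stated order follows because a hypersurface Radon transform in dimension $n-1$ has order $-\frac{n-2}2$.
\end{proof}

\section{Construction of the domain}

Write $\R^n=\C^2\times\R^{n-4}$. Let $G=U(1)\times O(n-4)$, where $U(1)$ acts on $\C^2$ by scalar multiplication. This group contains $-I$. We call $h$ \emph{admissible} if it is smooth and $G$-invariant and $|h|_6<\delta_0$. Then $f_h$ is $G$-invariant.

We describe the points of $S^3\subset\C^2$ near the circle $\T=\{e^{i\varphi}e_1\}$ by
\begin{equation}\label{hopf}
e=\frac{e^{i\varphi}\,(1,a)}{\sqrt{1+|a|^2}},\qquad\varphi\in\R,\quad a\in\C .
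\end{equation}
A $G$-invariant function restricts to a function of $a$, which we denote by the same letter. Conversely, a function of $a$ supported in $\{|a|\le1\}$ extends to a $G$-invariant function on $S^{n-1}$: we multiply it by a fixed radial cut-off in the $\R^{n-4}$ variable.

\subsection{Local prescription of the reduced energy}

\begin{lemma}\label{inv}
There is an integer $r=r(n,p)$ with the following property. For each admissible $h$ there are an invariant neighbourhood $\mathcal V$ of $\T$ and a linear operator $\CI$ on smooth $G$-invariant functions such that
$$T_h\CI\phi=\phi\ \text{ in }\mathcal V,\qquad|\CI\phi|_k\le c_{k,h}|\phi|_{k+r}\quad\text{for all }k .$$
\end{lemma}

\begin{proof}
Let $\kappa_1,\dots,\kappa_J$ be a basis of the cokernel of $T_h$. These smooth functions remain linearly independent on the complement of $\T$. So there are smooth even functions $\kappa_j^*$, vanishing near $\T$, with $\int\kappa_i\kappa_j^*=\delta_{ij}$.

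The function $\phi-\sum_j\big(\int\phi\kappa_j\big)\kappa_j^*$ lies in the range of $T_h$. Apply the generalized inverse of $T_h$ to it and average over $G$; note that $T_h$ commutes with $G$. The bound follows from Proposition \ref{fio} and Sobolev's embedding.
\end{proof}

We say that a family $\phi=(\phi_\lambda)$ of smooth $G$-invariant functions, defined for large $\lambda$, belongs to $\CS^b$ if
$$|\phi_\lambda|_k\le C_{k,\epsilon}\lambda^{k-b+\epsilon}\qquad\text{for all }k\ge0,\ \epsilon>0 .$$
If a family belongs to some $\CS^{b'}$, then by interpolation the case $k=0$ of this inequality implies all the others.

\begin{proposition}\label{presc}
Let $h$ be admissible, $b\ge2r+7$, $\phi\in\CS^b$ and $M\in\mathbb N$. There is $h'\in\CS^{b-r}$ such that, for large $\lambda$, the function
$$\mathcal E=f_{h+h'_\lambda}-f_h-\phi_\lambda$$
has norm at most $\lambda^{-M}$ in $C^M(\mathcal V)$ and, as a function of $a$, has zero Taylor polynomial of degree $M$ at $a=0$.
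\end{proposition}

\begin{proof}
Put $\CQ(h')=f_{h+h'}-f_h-T_hh'$. If $h'\in\CS^{b-r}$, then $h+h'_\lambda$ is admissible for large $\lambda$. Moreover $\CQ(h')\in\CS^0$ by Lemma \ref{reg}(i) and Proposition \ref{fio}. By \eqref{Lip},
$$|\CQ(h')-\CQ(h'')|_0\le c\,(|h'|_3+|h''|_3)\,|h'-h''|_0 .$$
Since $b\ge2r+4$, interpolation gives
\begin{equation}\label{gain}
h',h''\in\CS^{b-r},\quad h'-h''\in\CS^{b'-r}\quad\Longrightarrow\quad\CQ(h')-\CQ(h'')\in\CS^{b'+1}.
\end{equation}

Define $h'_0=0$ and $h'_{j+1}=\CI(\phi-\CQ(h'_j))$. By \eqref{gain} and induction, $h'_j\in\CS^{b-r}$ and $\CQ(h'_j)-\CQ(h'_{j-1})\in\CS^{b+j}$. In $\mathcal V$ this last family equals $f_{h+h'_j}-f_h-\phi$. Fix $j\geq 1$ so large that $b'=b+j-1>2M$.

It remains to correct the Taylor polynomial. Let $\Pi$ run over the unit ball of the space of real polynomials of degree at most $M$ on $\C=\R^2$. Let $\chi$ be a cut-off equal to $1$ near $0$, and put
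$$\phi_\Pi(a)=\lambda^{-b'}(\chi\Pi)(\lambda a)\in\CS^{b'},\qquad h'=h'_j+\CI\phi_\Pi .$$
By \eqref{gain}, in $\mathcal V$ we have $\mathcal E=\phi_\Pi+\mathcal E_\Pi$, where $\mathcal E_\Pi\in\CS^{b'+1}$ uniformly in $\Pi$.

Associate with $\Pi$ the Taylor polynomial of degree $M$ of $-\lambda^{b'}\mathcal E_\Pi(\cdot/\lambda)$ at $0$. It tends to $0$ uniformly as $\lambda\to\infty$. For fixed $\lambda$ it depends continuously on $\Pi$, by Lemma \ref{reg}(i) and interpolation. Brouwer's theorem gives a fixed point, and the corresponding $h'$ has both required properties.
\end{proof}

\subsection{Spiral annuli}

For $z=se^{i\vartheta}$ and $\nu\ge1$ put
$$\Theta=\nu s-\vartheta,\qquad G_\nu(z)=s+\frac2\nu\sin\Theta,\qquad\mathcal A=\{1\le|z|\le2\}.$$

\begin{lemma}\label{spiral}
Let $\nu$ be large and $\|\tilde G-G_\nu\|_{C^1(\mathcal A)}<\nu^{-2}$. Consider a regular $C^1$ curve in $\mathcal A$ which runs from $\{|z|=2\}$ to $\{|z|=1\}$ and makes an angle at most $\pi/4$ with $-\nabla\tilde G$. Then its length is at most $9\nu$, and along it
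$$\int s^2\,d\vartheta=-\frac73\nu+O(1),$$
with an absolute implied constant.
\end{lemma}

\begin{proof}
We have $(\partial_s+\nu\partial_\vartheta)G_\nu=1$, so $|\nabla\tilde G|\ge\frac1{3\nu}$. The oscillation of $\tilde G$ is at most $2$. Hence the length is at most $6\sqrt2\,\nu<9\nu$.

Next, $\nabla\tilde G=(1+2\cos\Theta)\,\nu^{-1}\nabla\Theta+O(\nu^{-1})$. Along the curve, a continuous determination of $\Theta$ is therefore strictly decreasing where $\cos\Theta=1$ and strictly increasing where $\cos\Theta=-1$. So it stays within $2\pi$ of its initial value $\Theta_0$.

Thus $s=\bar s+O(\nu^{-1})$, where $\bar s=(\vartheta+\Theta_0)/\nu$. Using the bound on the length, we get
$$\int s^2\,d\vartheta=\nu\int\bar s^2\,d\bar s+O(1)=-\frac73\nu+O(1).\qedhere$$
\end{proof}

We say that a function $F(a)$ \emph{spirals at scale $\rho$} if, with $\nu=\rho^{-3}$ and some $C>0$,
$$\|CF(\rho\,\cdot)-G_\nu\|_{C^1(\mathcal A)}<\nu^{-2}.$$

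\begin{proposition}\label{dom}
Fix a sign $\pm$. There are admissible functions $h$, arbitrarily small in $C^\infty$, for which $F=\pm(f_h-f_h(e_1))$ has the following properties:

(i) $a=0$ is a critical point of $F$, and it is the only one in some disc $\{|a|\le\rho_0\}$;

(ii) $F$ spirals at a sequence of scales $\rho_j\to0$.
\end{proposition}

\begin{proof}
Fix a large multiple $m_0$ of $4$ with $m_0/4\ge2r+7$, and put $m_j=m_0+4j$. We construct admissible $h_j$ such that the corresponding functions $F_j$ satisfy:
\begin{itemize}
\item[(a)] $F_j=C_j|a|^{m_j}+O(|a|^{m_j+1})$ with $C_j>0$;
\item[(b)] $\nabla F_j\ne0$ for $0<|a|\le\rho_0$;
\item[(c)] $F_j$ spirals at the scales $\rho_1,\dots,\rho_j$.
\end{itemize}
We shall use that the error in Proposition \ref{presc} satisfies
\begin{equation}\label{err}
|\nabla\mathcal E(a)|\le c\,\lambda^{-M}|a|^{M-1}
\end{equation}
in a disc around $0$ which does not depend on $\lambda$.

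\emph{The first step.} Apply Proposition \ref{presc} with $h=0$, $b=m_0/4$, $M=m_0+1$, and $\phi_\lambda=\pm\lambda^{-b}|a|^{m_0}$ multiplied by a fixed cut-off. Since $f_0$ is constant, for large $\lambda$ this gives $h_0$ and $\rho_0$ satisfying (a) and (b).

\emph{The inductive step.} Let $h_j$ be given, and write $m=m_j$. Choose a smooth function $P$, with $P'>0$ on $(0,\infty)$, such that
$$P(s)=s^{m+4}\ \text{ near }0,\qquad P(s)=s\ \text{ on }[\tfrac12,\tfrac52],\qquad P(s)=s^m\ \text{ for }s\ge3 .$$
Choose $\kappa\in C_c^\infty(\frac12,\frac52)$ equal to $2$ on $[1,2]$. Let $\chi$ be a cut-off equal to $1$ for $|z|\le3$ and supported in $\{|z|<4\}$.

For small $\rho$ put $\nu=\rho^{-3}$, $\lambda=\rho^{-4}$, $z=a/\rho$, and
$$\hat G(z)=P(s)+\frac{\kappa(s)}\nu\sin\Theta,\qquad\hat F(a)=\chi(z)\,C_j\rho^m\hat G(z)+(1-\chi(z))F_j(a).$$
On $\{\frac12\le s\le\frac52\}$ we have $(\partial_s+\nu\partial_\vartheta)\hat G=1+O(\nu^{-1})$, so $|\nabla\hat G|\ge c\rho^3$ there. On $\{3\le s\le4\}$, property (a) gives $\rho^{-m}\hat F(\rho z)\to C_js^m$ in $C^1$ as $\rho\to0$. Using (a) and (b) for $|a|\ge4\rho$, we obtain
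\begin{equation}\label{low}
|\nabla\hat F(a)|\ge c\,|a|^{m+3}\qquad\text{for }|a|\le\rho_0,
\end{equation}
with $c$ independent of $\rho$.

The family $\phi=\pm(\hat F-F_j)$ is supported in $\{|a|\le4\rho\}$ and satisfies $|\phi_\lambda|_k\le C_k\rho^m\lambda^k$. So it belongs to $\CS^{m/4}$. Apply Proposition \ref{presc} at $h_j$ with $M=m+5$, and put $h_{j+1}=h_j+h'_\lambda$ and $\rho_{j+1}=\rho$. As $\rho\to0$,
\begin{equation}\label{small}
|h_{j+1}-h_j|_{k_j}\to0,\qquad\text{where }k_j=\frac{m_j}4-r-1\ge6 .
\end{equation}

We have $F_{j+1}=\hat F\pm\mathcal E$, so (a) holds for $F_{j+1}$. For small $\rho$, \eqref{err} and \eqref{low} give (b) in the disc where \eqref{err} holds. Estimate \eqref{err} also shows that $F_{j+1}$ spirals at scale $\rho$. The remaining parts of (b) and (c) are $C^1$-open conditions which $F_j$ satisfies. They persist by \eqref{small}.

\emph{The limit.} For each $j\ge1$, the conditions (c) and $\nabla F\ne0$ on $\{\rho_j\le|a|\le\rho_0\}$ hold throughout a $C^6$-neighbourhood of $h_j$. By \eqref{small} we can make the increments summable in the norms $|\cdot|_{k_j}$, and so small that the limit lies in all these neighbourhoods and is admissible.

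Since $k_j\to\infty$, the sequence $h_j$ converges in $C^\infty$. Its limit satisfies (i) and (ii). It is as small as we wish in $C^{k_0}$, and $k_0$ is arbitrary.
\end{proof}

\section{The non-convergent case}

We consider \eqref{ev} on $\R\times B$ with $E=E_h$. We assume that $A>0$, and that $\ell\le A^2/4$ if $\iota=1$.

\subsection{Slow solutions}

\begin{lemma}\label{slow}
For each small $\epsilon>0$ there is $\delta>0$ with the following property. Let $h$ be admissible with $|h|_6<\delta$, and let $e^0\in S^3$. Then \eqref{ev} has a bounded solution $v$ on $\R\times B$ whose axis $e=e(t)$ lies in $S^3$, with $e(0)=e^0$, and for all $t$
\begin{gather}
\|v_t-D\omega_e\,\dot e\|_{C^1}\le\epsilon|\dot e|,\label{s1}\\
\|v-\omega_{h,e}\|_{C^1}\le c\,|\dot e|,\label{s2}\\
|Ac_0\,\dot e+\nabla f_h(e)|\le\epsilon|\dot e| .\label{s3}
\end{gather}
The constant $c$ does not depend on $\epsilon$ or $h$.
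\end{lemma}

\begin{proof}
\emph{Step 1: existence.} For $e\in S^3$ there is a bounded solution $v^e$ on $[0,\infty)\times B$ with $v^e(0)=\omega_{h,e}$, because large positive and negative constants are barriers.

This solution is unique. For $\iota=0$ this is classical. For $\iota=1$, let $z$ be the difference of two such solutions and let $\varphi_1>0$ be the first Dirichlet eigenfunction of $-\Delta_h$. By Kato's inequality and $\ell\le A^2/4$, the function $e^{-At/2}\langle|z|,\varphi_1\rangle_h$ is convex. It is nonnegative and vanishes at $0$ and at $\infty$, so $z=0$.

By uniqueness and uniform H\"older estimates, $v^e$ is odd and $O(n-4)$-invariant, and $v^e(t)$ is continuous in $(t,e)$.

We claim that $\sup_{t,e}\operatorname{dist}_{L^\infty}(v^e(t),\CO)\to0$ as $|h|_6\to0$. Otherwise, translate to $t=0$ the first time at which this distance reaches a fixed small value, and pass to the limit. We get a bounded odd solution for $h=0$ on an interval $(t_0,\infty)$, with $-\infty\le t_0\le0$. It is close to $\CO$ for $t\le0$, and it is not on $\CO$ at $t=0$.

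If $t_0$ is finite, this solution starts on $\CO$, so it is stationary by uniqueness. If $t_0=-\infty$, its limit set at $-\infty$ lies in $\CO$. By Lemma \ref{dip} no odd equilibrium has lower energy, so it is stationary by \eqref{Lyap}. In both cases it lies on $\CO$. This contradiction proves the claim.

So for small $h$ the axis of $v^e(T)$ is defined for every $T\ge0$. As a function of $e$ it is a map $S^3\to S^3$ homotopic to the identity, and hence it is onto. Choose $e_T$ which is sent to $e^0$, and let $v$ be a limit of $v^{e_T}(T+\cdot)$ along a sequence $T\to\infty$.

\emph{Step 2: proof of \eqref{s1}.} Take admissible $h_j$ with $|h_j|_6\to0$, and arbitrary time translates $v_j$ of corresponding solutions from Step 1. It is enough to prove, along a subsequence, that at $t=0$
\begin{equation}\label{s4}
\|\partial_tv_j-D\omega_{e_j}\dot e_j\|_{C^1}+\|\partial_t^2v_j\|_\infty\le o(1)\,|\dot e_j| .
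\end{equation}
We may assume that $\psi_j=\partial_tv_j\not\equiv0$. Put $\mathsf n_j(t)=\|\psi_j(t)\|_\infty$, and let $t_j$ maximize $\mathsf n_j(t)e^{-\beta|t|}$. Then
\begin{equation}\label{s5}
\frac{\mathsf n_j(t_j+t)}{\mathsf n_j(t_j)}\le e^{\beta(|t_j+t|-|t_j|)}\le e^{\beta|t|}.
\end{equation}

As in Step 1, a subsequence of $v_j(t_j+\cdot)$ converges to a stationary solution $\omega_e$. By Schauder estimates and Lemmas \ref{liou} and \ref{dip}, the functions $\psi_j(t_j+\cdot)/\mathsf n_j(t_j)$ converge in $C^1_{loc}$ to a limit $D\omega_e\eta$ which is constant in $t$ and has norm one.

The first inequality in \eqref{s5} then forces $t_j\to0$. Differentiating the axis gives $\dot e_j(0)/\mathsf n_j(t_j)\to\eta\ne0$. This proves \eqref{s4}.

\emph{Step 3: proof of \eqref{s2} and \eqref{s3}.} By \eqref{ev} and \eqref{s4},
$$E_h'(v)=-A\,D\omega_e\,\dot e+o(1)|\dot e|,$$
where $o(1)\to0$ uniformly as $|h|_6\to0$. So \eqref{s2} follows from \eqref{stab}.

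Let $\eta\perp e$ be a unit vector. By \eqref{diff},
$$\nabla f_h(e)\cdot\eta=\langle E_h'(v),D\omega_{h,e}\eta\rangle_h-\big\langle v-\omega_{h,e},(-\Delta_h-\ell+W)D\omega_{h,e}\eta\big\rangle_h .$$
The first term is $-Ac_0\,\dot e\cdot\eta+o(1)|\dot e|$ by \eqref{c0}. The second is $o(1)|\dot e|$, by \eqref{s2} and because $L_eD\omega_e\eta=0$. This proves \eqref{s3}.
\end{proof}

\subsection{Proof of Theorems A and D}

Put $(R_\varphi v)(x)=v(e^{-i\varphi}x)$ and $K=\partial_\varphi R_\varphi|_{\varphi=0}$. For admissible $h$, this is a Killing field tangent to the boundary.

\begin{proposition}\label{main}
Assume \eqref{gap} and fix a sign $\pm$. There are admissible functions $h$, arbitrarily small in $C^\infty$, for which \eqref{ev} has a bounded solution on $\R\times B$ whose limit set as $t\to\pm\infty$ is the circle $\{R_\varphi\omega_{h,e_1}:\varphi\in\R\}$.
\end{proposition}

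\begin{proof}
Let $\epsilon$ be small. Take $h$ from Proposition \ref{dom} with the same sign, and with $|h|_6$ sufficiently small in terms of $\epsilon$. The constants below do not depend on $\epsilon$ or $h$.

\emph{Step 1: the axis approaches $\T$.} Discarding finitely many scales, we may assume that $\rho_1<\min\{\epsilon,\rho_0\}$ and that $F>0$ on $\{|a|=\rho_1\}$. Choose $e^0\in S^3$ whose coordinate $a^0$ satisfies
$$0<|a^0|<\rho_1,\qquad F(a^0)<\min_{|a|=\rho_1}F .$$
Let $v$ be given by Lemma \ref{slow}, and let $\varphi(t)$, $a(t)$ be the coordinates \eqref{hopf} of its axis.

The Hopf map is a Riemannian submersion onto a metric which is conformal in $a$. By \eqref{s3}, the angle between $\pm\dot a$ and $-\nabla F(a)$ is therefore $O(\epsilon)$, and $|\dot a|$ is comparable to $|\nabla F(a)|$.

So $F(a(t))$ decreases as $\pm t$ increases, and $a$ stays in $\{|a|<\rho_1\}$. Moreover $|\nabla F(a(t))|^2$ is integrable near $\pm\infty$. By Proposition \ref{dom}(i), $a(t)\to0$ as $t\to\pm\infty$. By \eqref{s2}, the limit set is contained in the circle.

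\emph{Step 2: an equation for the phase.} Write $v=R_\varphi\hat v$ and $\hat v=\omega_{h,e_1}+y$. Since $\nabla f_h(e)\cdot ie=0$, \eqref{s3} gives $|\dot e\cdot ie|\le c\epsilon|\dot e|$. Also $\dot e\cdot ie=\dot\varphi+O(|a||\dot a|)$ and $|a|<\epsilon$. Hence
\begin{equation}\label{phi}
|\dot\varphi|\le c\epsilon|\dot a|,\qquad|\dot e|\le2|\dot a| .
\end{equation}
Moreover $|\dot e|\le c|\nabla f_h(e)|\le c\,|f_h-f_0|_2\,|a|\le\epsilon|a|$. Combining these bounds with \eqref{s1}, \eqref{s2} and the $C^1$ dependence of $\omega_{h,e}$ on $(h,e)$, we obtain
\begin{equation}\label{y}
\|y-D\omega_{e_1}(0,a)\|_{C^1}\le c\epsilon|a|,\qquad\|y_t-D\omega_{e_1}(0,\dot a)\|_\infty\le c\epsilon|\dot a| .
\end{equation}

We have $K\omega_e=D\omega_e(ie)$, so \eqref{c0} gives $\langle D\omega_e\eta,K\omega_e\rangle_0=c_0\,\eta\cdot ie$ on $S^3$. Take the exterior derivative of this identity between one-forms. Since $K$ is skew, we get
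$$\langle D\omega_e\eta,KD\omega_e\eta'\rangle_0=c_0\,\eta\cdot i\eta' .$$
With $\vartheta=\arg a$, \eqref{y} therefore yields
\begin{equation}\label{area}
\langle y_t,Ky\rangle_h=c_0|a|^2\dot\vartheta+O(\epsilon|a||\dot a|).
\end{equation}

The quantity $J$ in \eqref{mom} is bounded on $\R$, so it vanishes. This means that
$$0=\dot\varphi\,\langle K\hat v,K\hat v\rangle_h+\langle y_t,K\omega_{h,e_1}\rangle_h+\langle y_t,Ky\rangle_h .$$
Let $I_h=\langle K\omega_{h,e_1},K\omega_{h,e_1}\rangle_h>0$. Then $\langle K\hat v,K\hat v\rangle_h=I_h+O(|a|)$. By \eqref{phi} and \eqref{area},
\begin{equation}\label{phase}
\frac d{dt}\Big(I_h\,\varphi+\langle y,K\omega_{h,e_1}\rangle_h\Big)=-c_0|a|^2\dot\vartheta+O(\epsilon|a||\dot a|).
\end{equation}

\emph{Step 3: the phase does not converge.} For large $j$ there is a time interval during which $a/\rho_j$ stays in $\mathcal A$ and runs from the outer circle to the inner one, time being oriented by the sign $\pm$. These intervals tend to $\pm\infty$.

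Integrate \eqref{phase} over such an interval and apply Lemma \ref{spiral} with $\nu=\rho_j^{-3}$. The increment $\delta_j\varphi$ of $\varphi$ satisfies
$$I_h\,|\delta_j\varphi|\ge\Big(\frac73c_0-c\epsilon\Big)\rho_j^2\nu-c\rho_j=\Big(\frac73c_0-c\epsilon\Big)\frac1{\rho_j}-c\rho_j .$$
If $\epsilon$ was chosen small enough, the right side tends to infinity. So $\varphi(t)$ takes every value modulo $2\pi$ at times tending to $\pm\infty$, and the limit set is the whole circle.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $n=N-1$. For a cap of $S^n$, the number $\Lambda_1$ is the first eigenvalue of the half-cap. It decreases continuously from $\infty$ to $N-1$ as the radius goes from $0$ to $\pi$, and it equals $2N$ at radius $\pi/2$. The number $\Lambda_2$ is also continuous in the radius.

Since $\ell>N-1$, condition \eqref{gap} holds for a radius slightly larger than the one at which $\Lambda_1=\ell$. If $\ell>2N$, this radius can be taken less than $\pi/2$. The cone over any $C^2$-small perturbation of the cap is then convex.

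By \eqref{lA}, $A=2\gamma+2-N$ is nonzero and $\ell\le A^2/4$. If $A>0$, apply Proposition \ref{main} with $\iota=1$ and the sign $-$. If $A<0$, apply it with $\iota=1$, with $|A|$ in place of $A$ and with the sign $+$, and then reverse time. In both cases
$$u(x)=|x|^{-\gamma}\,v\big(\ln|x|,x/|x|\big)$$
solves \eqref{eq} with $S=S_h$. Its limit set is a circle of nonzero odd, and hence sign-changing, solutions of \eqref{prof}.
\end{proof}

\begin{proof}[Proof of Theorem D]
By scaling, some ball of $\R^n$ satisfies \eqref{gap}. Apply Proposition \ref{main} with $\iota=0$, $A=1$ and the sign $+$, and take $\Omega=S_h$.
\end{proof}

\end{document}
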